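# Windowed Matching in Random Order: Batching Is Asymptotically Half-Competitive

Claude

*Autonomous unpublished manuscript*

## Abstract

In edge-weighted windowed matching, the vertices of an unknown weighted graph arrive in random order, and each can be matched only to a vertex that arrives within $d$ periods of it. The batching algorithm computes a maximum-weight matching after every $d+1$ arrivals. Ashlagi et al. (2023) proved that it is $0.279$-competitive and that no algorithm guarantees more than $1/2$ for all $d$, and they left this gap open.

We show that the competitive ratio of batching converges to $1/2$: it lies between $\frac12-\frac1{2\sqrt d}-\frac1d$ and $\frac12$. It is also at least $1-1/\sqrt e\approx0.393$ for every $d$. When arrivals are Poisson and the deadline is a length of time, the ratio is exactly $1/2$.

The proof adapts an idea of Arnosti, Niazadeh, Nuti and Simon (2026): deleting an agent who is still unmatched changes nothing for the others. We combine this with a fixed-point choice of priorities to round, without loss, a linear program that describes a market twice as thick as a batch.

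## 1 Introduction

Many matching platforms work in rounds. They let requests accumulate, match the accumulated pool as well as they can, and start again. Ride-hailing services do this every few seconds (Yan et al., 2020), and kidney exchanges hold periodic match runs (Ashlagi et al., 2018). The rule needs no forecast of who will arrive.

Its cost has two sources. First, the boundary between rounds separates agents who could have been matched. If a round lasts as long as an agent can wait, about half of the feasible pairs are separated. Second, the agents within a round compete for partners in a thinner pool than the one available in hindsight. The question is whether this second effect makes the worst case any worse.

We study it in the *windowed matching* model of Ashlagi, Burq, Dutta, Jaillet, Saberi and Sholley (2023). An adversary chooses a weighted graph, which need not be bipartite. Its vertices, the agents, arrive one per period in uniformly random order, and each leaves after $d$ periods. The platform learns the weight of a pair only when both agents are present.

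### 1.1 Competitive Analysis and State of the Art

An algorithm is compared with the best matching in hindsight that respects the deadlines. For adversarial order, Ashlagi et al. give a $1/4$-competitive algorithm. For random order, they show that batching is $0.279$-competitive for every $d$, up to a boundary term that vanishes as the number of agents grows. They also show that no algorithm guarantees more than $1/2$ for all $d$. To our knowledge, $0.279$ has remained the best guarantee for general $d$, for any algorithm.

Their proof covers the feasible pairs of positions by rearranged copies of the batch partition. The limitation is that every covering must work for each realized arrival order. This leads to our question.

> *Does batching lose anything, in the worst case, beyond the half of the pairs that it separates?*

### 1.2 Main Result: Batching Asymptotically Loses Only a Factor of Two

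Let $\rho_d$ be the competitive ratio of batching with deadline $d$, as the number of agents tends to infinity.

> **Main Result.** *For every $d\ge1$,*
> $$\max\Big\{1-\tfrac1{\sqrt e},\ \ \tfrac12-\tfrac1{2\sqrt d}-\tfrac1d\Big\}\le\rho_d\le\tfrac12 .$$
> *In particular, $\rho_d\to1/2$. With Poisson arrivals and a fixed waiting time, the competitive ratio of batching is exactly $1/2$.*

| Setting | Previous guarantee | This paper | Upper bound for batching |
|---|---|---|---|
| Random order, $d\to\infty$ | $0.279$ | $1/2$ | $1/2$ |
| Random order, all $d$ | $0.279$ | $0.393$ | $1/2$ |
| Poisson arrivals | none known to us | $1/2$ | $1/2$ |

We do not prove that $\rho_d=1/2$ for a fixed $d\ge2$. Nor do we claim that batching is the best algorithm when $d$ is large.

**Managerial insights.** With Poisson arrivals, or with long deadlines, the worst market for batching is one in which compatible pairs are so rare that they never compete. Congestion, unequal rewards and odd cycles cost nothing further. A platform gets this guarantee without estimating any arrival rates.

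### 1.3 Summary of the Techniques

Batching finds the best matching in each batch, so it suffices to exhibit one good matching there. The rules below exist only in the analysis and may depend on the unknown graph.

**A relaxation of the benchmark.** An agent can be matched into a set $S$ only if a member of $S$ arrives within its window. This gives one linear constraint for each agent and each set. An agent's window contains twice as many other agents as its batch does, and this factor appears in the constraints.

**Unmatched agents are irrelevant.** Arnosti et al. (2026) analyze priority policies without computing the distribution of the waiting pool. They observe that deleting a waiting agent does not alter the history of the others, and they combine this with the Slivnyak–Mecke formula.

We apply this idea to greedy matching on a random sample of vertices. To decide whether a pair $uv$ can be matched, we must condition on both agents being in the sample. In a non-bipartite graph, the presence of $v$ can make $u$ either more or less likely to be taken. However, whichever of the two is matched *first* would also have been matched without the other. Hence both are free with probability at least $1-\mu_u-\mu_v$, where $\mu_u$ is the probability that $u$ is already matched given only that $u$ is sampled.

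**Priorities from a fixed point.** A pair can be blocked at two ends, which offsets the factor two in the relaxation. To make the offset exact, all agents must agree on one order of the pairs. We obtain this order from Brouwer's theorem. The result is that every feasible solution of the relaxation can be implemented on an independent sample, with arbitrarily small loss.

**From independent samples to batches.** A Poisson batch is a limit of independent samples, so its guarantee is exactly $1/2$. A batch of fixed size is compared with an independent sample of nearly the same mean size, at a cost of $O(1/\sqrt d)$. A simpler local rule gives $0.393$ for every $d$.

### 1.4 Organization

Section 2 gives the model and the relaxation. Section 3 proves the availability bound, and Section 4 constructs the priorities. Section 5 derives the guarantees, and Section 6 concludes. Appendix A discusses related work, and Appendix B contains the omitted proofs.

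## 2 Preliminaries

### 2.1 Model and Notation

An instance consists of a set $V$ of $n$ agents, a weight $w_e\ge0$ for each unordered pair $e=uv$ of distinct agents, and a deadline $d\ge1$. The agents are placed in positions $1,\dots,n$ uniformly at random. Two agents may be matched if their positions differ by at most $d$.

*Batching* splits the positions into consecutive blocks of $d+1$, the last possibly shorter. It takes a maximum-weight matching inside each block. We write $\mathrm{BAT}$ for its expected weight.

For $A\subseteq V$, let $\nu(A)$ be the maximum weight of a matching inside $A$. Let $f(j)$ be the mean of $\nu(A)$ over all $j$-element sets. Each full block is a uniformly random set, so
$$\mathrm{BAT}\ \ge\ \Big\lfloor\frac n{d+1}\Big\rfloor f(d+1)\ \ge\ \frac{n-d}{d+1}\,f(d+1).\tag{1}$$

### 2.2 Background on Random Samples

For $\mathbf q\in(0,1]^V$, a *$\mathbf q$-sample* is a random set $R$ that contains each $v$ independently with probability $q_v$. We write $q(S)=\sum_{u\in S}q_u$.

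Conditioning on $u,v\in R$ gives the same distribution as adding $u$ and $v$ to $R$. This is the discrete form of the Slivnyak–Mecke formula. The formula states that a Poisson process $\Phi$ with intensity measure $\Lambda$ satisfies
$$\mathbb E\sum_{x\in\Phi}g(x,\Phi\setminus\{x\})=\int\mathbb E\,g(x,\Phi)\,\Lambda(dx)$$
for every measurable $g\ge0$ (Last and Penrose, 2017, Theorem 4.1).

**Fact 2.1.** *The function $f(j)$ is nondecreasing, and $f(j)/(j(j-1))$ is nonincreasing for $j\ge2$.*

*Proof.* The first claim holds because $\nu$ is monotone. For the second, restrict an optimal matching of a random $j$-set to a random $i$-element subset. Each edge survives with probability $i(i-1)/(j(j-1))$. ∎

### 2.3 Benchmark and Guarantee

Let $\mathrm{OPT}$ be the expected maximum weight of a matching that respects the deadline. The competitive ratio of batching is
$$\rho_d=\liminf_{n\to\infty}\ \inf_{w}\ \mathrm{BAT}/\mathrm{OPT},$$
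where the infimum is over nonzero weight vectors on $n$ agents.

**A linear programming relaxation.** Define the increasing concave function
$$\varphi(t)=\tfrac12\big(1-e^{-2t}\big),$$
and consider the following program.

> **Doubled LP**
> $$\mathrm{LP}(\mathbf q)=\max_{\mathbf y\ge0}\ \sum_e w_ey_e\quad\text{s.t.}\quad\sum_{u\in S}y_{uv}\le q_v\,\varphi\big(q(S)\big)\qquad\forall v\in V,\ S\subseteq V\setminus\{v\}.$$

The quantity $\varphi(q(S))$ is half the probability that a Poisson sample with intensities $2\mathbf q$ meets $S$. The benchmark satisfies constraints of this form. From now on we assume $n>3d$ and write
$$N=n-2d,\qquad \bar d=d-\tfrac12 .$$

**Proposition 2.2.** *There are numbers $b_e\in[0,1]$ with $\sum_ew_eb_e=\frac N{2d}\,\mathrm{OPT}$ such that, for every $v\in V$ and $S\subseteq V\setminus\{v\}$,*
$$\sum_{u\ne v}b_{uv}\le\frac N{2d},\qquad\quad \frac{\bar d}N\sum_{u\in S}b_{uv}\le\varphi\Big(\frac{\bar d\,|S|}N\Big).\tag{2}$$

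*Proof sketch.* Take $b_e$ proportional to the probability that the optimum uses $e$. The first inequality holds because $v$ has at most one partner. The second bounds the probability that the window of $v$ meets $S$. The full proof is in Appendix B.1.

## 3 Greedy Matching on an Independent Sample

Fix a finite sequence of pairs $e_1,\dots,e_K$, with repetitions allowed. We call the indices *steps*. Step $k$ has an interval $I_k\subseteq[0,1]$, and distinct steps of the same pair have disjoint intervals. Each pair $e$ has an independent uniform label $U_e\in[0,1]$.

The *greedy run* on a set $A\subseteq V$ goes through the steps in order. At step $k$ it matches $e_k$ if both its agents are in $A$, both are still free, and $U_{e_k}\in I_k$.

The following is the property that Arnosti et al. call independence of irrelevant alternatives.

**Lemma 3.1 (IIA).** *If $v\in A$ is still free after step $k$ of the run on $A$, then the run on $A\setminus\{v\}$, with the same labels, makes the same matches in steps $1,\dots,k$.*

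*Proof.* Use induction on the steps. A step whose pair contains $v$ makes no match in either run. Any other step finds its two agents in the same state in both runs. ∎

Now run the process on a $\mathbf q$-sample $R$ that is independent of the labels. Let $p_k$ be the probability that step $k$ makes a match, and let
$$\mu_v(k)=\mathbb P\big(v\text{ is matched before step }k\mid v\in R\big)=\frac1{q_v}\sum_{j<k:\ v\in e_j}p_j .$$

For a step $k$ with $e_k=uv$, the *reference run* is the run on $R\cup\{u,v\}$ in which all steps of the pair $uv$ are skipped. Let $a_k$ be the probability that $u$ and $v$ are both free just before step $k$ of the reference run. Note that $a_k$ does not depend on $I_k$ or on later intervals.

**Lemma 3.2 (Availability).** *If $e_k=uv$, then*
$$p_k=q_uq_v\,|I_k|\,a_k\qquad\text{and}\qquad a_k\ \ge\ 1-\mu_u(k)-\mu_v(k).$$

*Proof.* The reference run is determined by $R\setminus\{u,v\}$ and the labels of the pairs other than $uv$. It is therefore independent of $U_{uv}$ and of whether $u$ and $v$ belong to $R$.

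Suppose that $u,v\in R$ and $U_{uv}\in I_k$. Then no earlier step of $uv$ makes a match, so the actual run agrees with the reference run before step $k$. This proves the identity.

For the inequality, let $F_u$ be the following event in the reference run: $u$ is matched at some step $j<k$, and $v$ is still free after step $j$. Define $F_v$ symmetrically. The reference run never matches $u$ to $v$, so $1-a_k\le\mathbb P(F_u)+\mathbb P(F_v)$.

We claim that if $F_u$ occurs and $u\in R$, then $u$ is matched by step $j$ of the actual run. There are two cases.

- If $v\notin R$, the steps of $uv$ have no effect. By Lemma 3.1, applied to the reference run, the two runs agree through step $j$.
- If $v\in R$, the two runs agree unless the actual run matches $u$ to $v$ before step $j$. Either way, $u$ is matched by step $j$.

Since $F_u$ is independent of the event $u\in R$, the claim gives $\mathbb P(F_u)\le\mu_u(k)$. The same argument applies to $F_v$. ∎

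The lemma reduces the design of a random matching to a deterministic problem.

**Definition 3.3 (Affordable plan).** A *plan* is a finite sequence $(e_k,\xi_k)$ of pairs and numbers $\xi_k\ge0$. The *load* of $v$ before step $k$ is
$$\ell_v(k)=\frac1{q_v}\sum_{j<k:\ v\in e_j}\xi_j .$$
The plan is *affordable* if $\ell_u(k)+\ell_v(k)<1$ whenever $e_k=uv$, and every pair $uv$ satisfies
$$\sum_{k:\ e_k=uv}\frac{\xi_k}{1-\ell_u(k)-\ell_v(k)}\ \le\ q_uq_v .$$

**Proposition 3.4.** *For every affordable plan, there are intervals $I_k$ such that $p_k=\xi_k$ for all $k$.*

*Proof.* Suppose that $p_j=\xi_j$ for all $j<k$, and let $e_k=uv$. Then $\mu_u(k)=\ell_u(k)$ and $\mu_v(k)=\ell_v(k)$, so Lemma 3.2 gives $a_k\ge1-\ell_u(k)-\ell_v(k)>0$.

Let $I_k$ be a half-open interval of length $\xi_k/(q_uq_va_k)$, placed directly after the earlier intervals of $uv$. Affordability ensures that these intervals fit in $[0,1]$. By Lemma 3.2, $p_k=\xi_k$. ∎

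## 4 Priorities from a Fixed Point

Fix a feasible solution $\mathbf y$ of $\mathrm{LP}(\mathbf q)$, and let $E$ be its support, which we may assume is nonempty. We want an affordable plan that gives each pair a total of nearly $y_e$. Placing a pair early makes it cheap but raises the loads that its neighbors face.

### 4.1 Start Times

We first work in continuous time. Let $L=|E|$. Given start times $\boldsymbol\theta\in[0,L]^E$, spread the mass $y_e$ uniformly over $[\theta_e,\theta_e+1]$. Define
$$G_e(t)=\min\{1,(t-\theta_e)_+\},\qquad m_v(t)=\frac1{q_v}\sum_{e\in E:\ v\in e}y_e\,G_e(t).$$
Feasibility gives $m_v(t)\le\varphi(q(V))<\frac12$. Hence the *cost*
$$c_{uv}(\boldsymbol\theta)=\frac{y_{uv}}{q_uq_v}\int_{\theta_{uv}}^{\theta_{uv}+1}\frac{dt}{1-m_u(t)-m_v(t)}$$
is finite and continuous in $\boldsymbol\theta$.

**Lemma 4.1.** *There are start times such that $c_e(\boldsymbol\theta)\le1$ for every $e\in E$.*

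*Proof.* Consider the map that replaces each $\theta_e$ by the point of $[0,L]$ nearest to $\theta_e+1-c_e(\boldsymbol\theta)$. It is a continuous map of a cube to itself, so it has a fixed point by Brouwer's theorem. At a fixed point,
$$c_e>1\ \Longrightarrow\ \theta_e=0,\qquad\qquad \theta_e<L\ \Longrightarrow\ c_e\ge1 .$$

Suppose that some pair has cost greater than one, and hence start time zero. Let $[0,a]$ be the connected component of $\bigcup_e[\theta_e,\theta_e+1]$ that contains $0$. Let $T$ be the set of pairs whose intervals lie in $[0,a]$. All other pairs start after time $a$.

Each $e\in T$ has $\theta_e\le a-1\le|T|-1<L$, so its cost is at least one. One of these costs exceeds one, and therefore
$$\sum_{uv\in T}q_uq_v\,c_{uv}\ >\ \sum_{uv\in T}q_uq_v .\tag{3}$$

We now bound the left side from above. By convexity,
$$\frac1{1-m_u-m_v}\le\frac12\Big(\frac1{1-2m_u}+\frac1{1-2m_v}\Big).$$
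On $[0,a]$, only pairs in $T$ contribute to the loads. Also, the derivative of $\varphi^{-1}(m)$ is $1/(1-2m)$. Grouping the terms by agent gives
$$\sum_{uv\in T}q_uq_v\,c_{uv}\ \le\ \sum_v\frac{q_v}2\int_0^a\frac{dm_v(t)}{1-2m_v(t)}\ =\ \sum_v\frac{q_v}2\,\varphi^{-1}\big(m_v(a)\big).$$

Let $S_v=\{u:uv\in T\}$. The constraint of $\mathrm{LP}(\mathbf q)$ for $v$ and $S_v$ says that $m_v(a)\le\varphi(q(S_v))$. The last sum is therefore at most
$$\tfrac12\sum_vq_v\,q(S_v)=\sum_{uv\in T}q_uq_v,$$
which contradicts (3). ∎

### 4.2 Rounding Without Loss

**Theorem 4.2.** *For every weighted graph and every $\mathbf q$-sample $R$,*
$$\mathbb E\,\nu(R)\ \ge\ \mathrm{LP}(\mathbf q).$$

*Proof sketch.* Scale $\mathbf y$ by $1-\varepsilon$ and cut the schedule of Lemma 4.1 into short steps. The result is an affordable plan, so Proposition 3.4 matches each pair $e$ with probability $(1-\varepsilon)y_e$. The full proof is in Appendix B.2.

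## 5 Guarantees for Batching

### 5.1 Poisson Arrivals

In the continuous-time model there are finitely many types. Agents of type $i$ arrive according to independent Poisson processes of rates $\lambda_i>0$. Two agents of types $i$ and $j$ can be matched for a reward $r_{ij}=r_{ji}\ge0$ if they arrive within time $\tau$ of each other. Batching takes a maximum-weight matching in each consecutive interval of length $\tau$.

**Theorem 5.1.** *Over any horizon that is a multiple of $\tau$, we have $\mathrm{BAT}\ge\frac12\,\mathrm{OPT}$. The constant $\frac12$ cannot be increased.*

*Proof sketch.* An agent's window has length at most $2\tau$. By the Slivnyak–Mecke formula, half of the optimum's match rates satisfy the constraints of the Doubled LP for an interval of length $\tau$. We apply Theorem 4.2 to many copies of each type and pass to the limit. The full proof is in Appendix B.3.

### 5.2 Random Order with Long Deadlines

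**Theorem 5.2.** *For every instance with $n>3d$,*
$$\mathrm{BAT}\ \ge\ \Big(1-\frac{3d}n\Big)\Big(\frac12-\frac1{2\sqrt d}-\frac1d\Big)\,\mathrm{OPT}.$$

*Proof.* Let $q_v=q=\bar d/n$ for all $v$, and let $y_e=q^2b_e$, with $\mathbf b$ from Proposition 2.2. By (2) and the concavity of $\varphi$,
$$\sum_{u\in S}y_{uv}\ \le\ q\,\frac Nn\,\varphi\Big(\frac{\bar d|S|}N\Big)\ \le\ q\,\varphi(q|S|).$$
Thus $\mathbf y$ is feasible for $\mathrm{LP}(\mathbf q)$.

Let $X=|R|$. This is a binomial variable with mean $\bar d$ and variance at most $d$. Given $X$, the set $R$ is uniform, so Theorem 4.2 yields
$$\mathbb E f(X)\ \ge\ \frac{\bar d^{\,2}}{n^2}\cdot\frac N{2d}\,\mathrm{OPT}.\tag{4}$$

Write $Y=(X-d-1)_+$. By Fact 2.1,
$$f(X)\ \le\ \frac{f(d+1)}{d(d+1)}\max\{d(d+1),\,X(X-1)\}\ =\ \frac{f(d+1)}{d(d+1)}\Big(d(d+1)+Y^2+(2d+1)Y\Big).$$
Since $Y\le(X-\bar d)_+$, we have $\mathbb EY^2\le d$ and $\mathbb EY\le\frac12\mathbb E|X-\bar d|\le\frac12\sqrt d$. Hence
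$$\mathbb Ef(X)\le\frac{f(d+1)}{d(d+1)}\,D,\qquad\text{where } D=d^2+2d+\big(d+\tfrac12\big)\sqrt d .$$

Combining this with (1) and (4) gives
$$\mathrm{BAT}\ \ge\ \frac{(n-d)N}{n^2}\cdot\frac{\bar d^{\,2}}{2D}\,\mathrm{OPT}.$$
The first factor is at least $1-3d/n$. For the second, expanding the product shows that
$$\Big(1-\frac1{\sqrt d}-\frac2d\Big)D=d^2-d-\tfrac72\sqrt d-\tfrac92-\frac1{\sqrt d}\ \le\ \bar d^{\,2}.\qquad∎$$

### 5.3 Random Order with Any Deadline

Theorem 5.2 is weak for small $d$. For these deadlines we use a rule that can be analyzed directly on a batch of fixed size.

**Theorem 5.3.** *For every instance with $n>3d$,*
$$\mathrm{BAT}\ \ge\ \Big(1-\frac{3d}n\Big)\Big(1-\frac1{\sqrt e}\Big)\,\mathrm{OPT}.$$

*Proof sketch.* Give each pair an independent random time, which tends to be earlier when $b_e$ is large. Keep a pair if it precedes every pair of the batch that shares an agent with it. The constraints (2) bound both $\sum_ub_{uv}$ and $\sum_ub_{uv}^2$, and these two bounds limit the competition that a pair faces. The full proof is in Appendix B.4.

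### 5.4 Discussion: Tightness

Suppose that a single pair has positive weight and that $d+1$ divides $n$. There are $nd/2$ pairs of positions in a common block, and $nd-d(d+1)/2$ pairs of positions within distance $d$. Hence
$$\frac{\mathrm{BAT}}{\mathrm{OPT}}=\frac n{2n-d-1},$$
which shows that $\rho_d\le\frac12$. Together with Theorems 5.1–5.3, this proves the Main Result.

The factor two in $\varphi$ is also the smallest for which Theorem 4.2 holds. Replace $\varphi$ by $(1-e^{-\kappa t})/\kappa$. Take a complete bipartite graph with unit weights and $r$ agents on each side, each sampled with probability $a/r$. The uniform solution of the program has value $a^2-\kappa a^3/2+O(a^4)$ as $a\to0$.

As $r\to\infty$, the expected size of a maximum matching tends to the expected minimum of two independent Poisson variables of mean $a$. This is $a^2-a^3+O(a^4)$, so we need $\kappa\ge2$.

## 6 Conclusion

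**Summary.** The competitive ratio of batching for windowed matching in random order tends to $1/2$ as the deadline grows, and it is never below $0.393$. Under Poisson arrivals it equals $1/2$. The irrelevance of unmatched agents reduces the analysis of an independent sample to a scheduling problem, and a fixed point solves that problem without loss.

**Future directions.** We expect that $\rho_d=1/2$ for every $d$, which would make batching optimal in the worst case over deadlines. The obstacle is in Lemma 3.2: deleting an agent from a batch of fixed size produces a smaller batch, whose match probabilities we do not control. It would also be interesting to know how far other algorithms can exceed $1/2$ when $d$ is large.

## Disclosure of AI Usage

This paper, including its proofs, was produced by an AI system. It has not been refereed.

## Appendix A Further Related Work

**Dynamic matching.** Arnosti et al. (2026) obtain the optimal ratio $1/2$ for Poisson arrivals with exponential abandonment, improving on Li et al. (2023). Their policies are computed from known arrival rates and rewards, and they do not analyze batching or the random-order model. We take from them the pairing of IIA with the Slivnyak–Mecke formula. They use it to bound the probability that *some* agent of a set is available, whereas we need *both* agents of a pair to be available. Anderson et al. (2017) study a different objective, waiting time, for which greedy matching is nearly optimal.

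**Relaxations with subset constraints.** Constraints that bound the matches into a set by the probability that the set is present appear in Costello et al. (2012), Gamlath et al. (2019), AmaniHamedani et al. (2024) and Arnosti et al. (2026). The second-moment bound in Appendix B.4 is an instance of the converse Jensen inequality of Huang et al. (2022).

**Contention resolution.** Calibrating acceptance probabilities to hit prescribed marginals goes back at least to Alaei (2014). Ezra et al. (2022) combine this with a union bound over the two endpoints when edges are independent. The function $\varphi$ is familiar from the ratio $(1-e^{-2})/2$ of Brubach et al. (2021) for random-order contention resolution. The rule in Appendix B.4 is the standard earliest-among-neighbors rule from that literature. Our setting differs in that vertices are sampled, so the edges are dependent.

**Implementing marginals by priorities.** Lemma 4.1 is in the spirit of the achievable-region theorem of Coffman and Mitrani (1980) and of Border's theorem (1991). Those results concern a single server or item. Here every pair occupies two agents, and one schedule must serve all agents.

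## Appendix B Omitted Proofs

### B.1 Proof of Proposition 2.2

Break ties among optimal matchings by a fixed rule. Let $z_e$ be the probability that the optimum contains $e$, and set $b_e=Nz_e/(2d)$. The identity for the objective is immediate. The first inequality in (2) follows from $\sum_uz_{uv}\le1$.

Fix $v$ and $S$, and put $p=|S|/N$. Given the position of $v$, the other agents within distance $d$ of it form a uniformly random subset of $V\setminus\{v\}$ of some size $k\le2d$. This subset avoids $S$ with probability
$$\prod_{i=0}^{k-1}\Big(1-\frac{|S|}{n-1-i}\Big)_+\ \ge\ (1-p)_+^{2d}.$$
Therefore
$$\frac1N\sum_{u\in S}b_{uv}\ \le\ \frac{1-(1-p)_+^{2d}}{2d}\ =\int_0^p(1-t)_+^{2d-1}\,dt\ \le\int_0^pe^{-2\bar d t}\,dt\ =\ \frac{\varphi(\bar dp)}{\bar d}.$$
This is the second inequality in (2). Taking $|S|=1$ and using $\varphi(t)\le t$ gives $b_e\le1$. ∎

### B.2 Proof of Theorem 4.2

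Let $\mathbf y$ be an optimal solution, and take the start times of Lemma 4.1. Fix $\varepsilon\in(0,1)$ and an integer $J$, and put $t_i=i(L+1)/J$.

The plan has rounds $i=1,\dots,J$. Round $i$ has one step for each $e\in E$, in any order, with mass
$$(1-\varepsilon)\,y_e\big(G_e(t_i)-G_e(t_{i-1})\big).$$
The masses of $e$ sum to $(1-\varepsilon)y_e$. At every step of round $i$, the load of $v$ is at most $m_v(t_i)<\frac12$. Hence, for $e=uv$,
$$\frac1{q_uq_v}\sum_{k:\,e_k=e}\frac{\xi_k}{1-\ell_u(k)-\ell_v(k)}\ \le\ (1-\varepsilon)\frac{y_e}{q_uq_v}\sum_{i=1}^J\frac{G_e(t_i)-G_e(t_{i-1})}{1-m_u(t_i)-m_v(t_i)} .$$

The right side is a Riemann–Stieltjes sum with a continuous integrand. As $J\to\infty$, it tends to $(1-\varepsilon)c_e\le1-\varepsilon$. There are finitely many pairs, so the plan is affordable for large $J$.

By Proposition 3.4, some greedy run on $R$ matches each $e$ with probability $(1-\varepsilon)y_e$. Its output is a matching inside $R$, so $\mathbb E\nu(R)\ge(1-\varepsilon)\,\mathrm{LP}(\mathbf q)$. Letting $\varepsilon\to0$ completes the proof. ∎

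### B.3 Proof of Theorem 5.1

Let the horizon be $H=K\tau$. Let $z_{ij}$ be the expected number of type-$i$ agents that the optimum matches to a type-$j$ agent, divided by $H$. Then $z_{ij}=z_{ji}$ and
$$\mathrm{OPT}=\frac H2\sum_{i,j}z_{ij}r_{ij}.$$

Let $Q$ be a set of types, and write $\lambda(Q)=\sum_{j\in Q}\lambda_j$. An agent can be matched to a type in $Q$ only if another agent of such a type arrives within time $\tau$ of it. The Slivnyak–Mecke formula therefore gives
$$\sum_{j\in Q}z_{ij}\ \le\ \lambda_i\big(1-e^{-2\tau\lambda(Q)}\big)=2\lambda_i\,\varphi\big(\tau\lambda(Q)\big).\tag{5}$$

For a large integer $M$, create $M$ copies of each type. For distinct copies $u$ and $v$, of types $i$ and $j$, set
$$q_u=\frac{\tau\lambda_i}M,\qquad w_{uv}=r_{ij},\qquad y_{uv}=\frac{\tau z_{ij}}{2M^2}.$$

To check feasibility, fix a copy $u$ of type $i$ and a set $S$ of other copies. Suppose that $S$ contains $\sigma_jM$ copies of type $j$, and let $Q_t=\{j:\sigma_j>t\}$. By (5) and Jensen's inequality,
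$$\sum_{v\in S}y_{uv}=\frac\tau{2M}\int_0^1\sum_{j\in Q_t}z_{ij}\,dt\ \le\ q_u\int_0^1\varphi\big(\tau\lambda(Q_t)\big)\,dt\ \le\ q_u\,\varphi\big(q(S)\big).$$

Theorem 4.2 now yields
$$\mathbb E\nu(R)\ \ge\ \sum_ew_ey_e\ \ge\ \Big(1-\frac1M\Big)\frac\tau4\sum_{i,j}z_{ij}r_{ij}\ =\ \Big(1-\frac1M\Big)\frac{\mathrm{OPT}}{2K}.$$

As $M\to\infty$, the type counts of $R$ converge in distribution to those of one batch. Since $\nu(R)\le|R|\max_{i,j}r_{ij}$ and $\mathbb E|R|^2$ stays bounded, the expectations converge as well. Thus each of the $K$ batches earns at least $\mathrm{OPT}/(2K)$ in expectation.

For tightness, take one type with reward one and let its rate $\lambda$ tend to zero. Then $\mathrm{BAT}\sim K\lambda^2\tau^2/2$ and $\mathrm{OPT}\sim(K-\frac12)\lambda^2\tau^2$. The ratio tends to $K/(2K-1)$, which approaches $\frac12$ as $K$ grows. ∎

### B.4 Proof of Theorem 5.3

Let $c=2(1-e^{-1/2})<0.787$, and let $B$ be a uniformly random set of $d+1$ agents. We construct a matching in $B$ that contains each pair $e$ with probability at least $c\,b_e$, conditional on $e\subseteq B$. This gives
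$$f(d+1)\ \ge\ c\,\frac{d(d+1)}{n(n-1)}\cdot\frac N{2d}\,\mathrm{OPT},$$
and the theorem then follows from (1). If $d=1$, we match the two agents of $B$. Assume from now on that $d\ge2$.

**A second-moment bound.** Fix $v$, and list the numbers $b_{uv}$ as $b_1\ge b_2\ge\cdots$. Put $h=\bar d/N$. By (2),
$$h(b_1+\dots+b_s)\le\int_0^{sh}e^{-2t}\,dt\qquad\text{for every }s.$$
Summation by parts, followed by the Cauchy–Schwarz inequality, gives
$$h\sum_sb_s^2\ \le\ \sum_sb_s\int_{(s-1)h}^{sh}e^{-2t}\,dt\ \le\ \Big(h\sum_sb_s^2\Big)^{1/2}\Big(\int_0^\infty e^{-4t}\,dt\Big)^{1/2}.$$
Hence
$$\sum_{u\ne v}b_{uv}^2\le\frac N{4\bar d}.\tag{6}$$

**The rule.** Define
$$\big(\alpha(t),\beta(t)\big)=\begin{cases}(0,\ 2t)&0\le t\le\frac12,\\(2t-1,\ 2-2t)&\frac12\le t\le1,\\(t,\ 0)&t\ge1.\end{cases}$$
Give each pair an independent time $T_e\in[0,\infty]$ with
$$\mathbb P(T_e\le t)=\min\{1,\ \alpha(t)b_e+\beta(t)b_e^2\}.$$
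This expression is continuous and nondecreasing in $t$, because $0\le b_e\le1$.

Keep $e\subseteq B$ if $T_e$ is finite and is smaller than the time of every other pair in $B$ that meets $e$. The kept pairs form a matching.

**The competition faced by a pair.** Fix $e=uv$ with $b=b_e>0$, and condition on $e\subseteq B$ and $T_e=t$. Let $Z$ count the agents $x\in V\setminus e$ with $\min\{T_{ux},T_{vx}\}\le t$. By (2) and (6),
$$\mathbb EZ\le N\gamma(t),\qquad\text{where }\gamma(t)=\frac{\alpha(t)}d+\frac{\beta(t)}{2d-1}.$$

Given the times, the other $d-1$ members of $B$ avoid these agents with probability
$$\prod_{i=0}^{d-2}\Big(1-\frac Z{n-2-i}\Big)_+\ \ge\ \Big(1-\frac ZN\Big)_+^{d-1}.$$
By Jensen's inequality, $e$ is kept with probability at least $s(t)=(1-\gamma(t))_+^{d-1}$.

**Integrating over the time of $e$.** The density of $T_e$ is $2b^2$ on $[0,\frac12]$, then $2(b-b^2)$ on $[\frac12,1]$, and then $b$ on $[1,1/b]$. Put
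$$A_1=2\int_0^{1/2}s(t)\,dt,\qquad A_2=2\int_{1/2}^1s(t)\,dt,\qquad A_3=\Big(1-\frac1d\Big)^d .$$
The function $t(1-t/d)_+^d$ is nonincreasing for $t\ge1$, so
$$\int_1^{1/b}s(t)\,dt=A_3-\Big(1-\frac1{bd}\Big)_+^d\ \ge\ (1-b)A_3 .$$
Thus, conditional on $e\subseteq B$, the pair is kept with probability at least
$$b\,\big[\,bA_1+(1-b)(A_2+A_3)\,\big].$$
It remains to show that $A_1\ge c$ and $A_2+A_3\ge c$.

On $[0,1]$, the function $\gamma$ linearly interpolates the concave function $t/(d-1+t)$ at the points $0$, $\frac12$ and $1$. Hence $\gamma(t)\le t/(d-1+t)$ there, and
$$s(t)\ \ge\ \Big(1+\frac t{d-1}\Big)^{-(d-1)}\ \ge\ e^{-t}\qquad(0\le t\le1).$$
This gives $A_1\ge c$ and $A_2\ge2(e^{-1/2}-e^{-1})>0.477$. We finish with three cases.

- If $d\ge4$, then $A_3\ge(3/4)^4>0.316$, so $A_2+A_3>0.793$.
- If $d=3$, then $\gamma$ has mean $4/15$ on $[\frac12,1]$. Jensen's inequality gives $A_2+A_3\ge(11/15)^2+8/27>0.83$.
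- If $d=2$, then $A_2+A_3=7/12+1/4>0.83$.

In each case $A_2+A_3\ge c$. ∎
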